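\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cay}{\operatorname{Cay}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On overlapping geodesics in $k$-geodetic graphs and groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A connected graph is $k$-geodetic if no two vertices are joined by more than $k$ geodesics. Elder, Piggott and Townsend proved that a hyperbolic group with a $k$-geodetic Cayley graph is virtually-free, and that its infinite order elements have infinite cyclic centralisers. We give a short proof of this theorem and of their bound on ladder-like structures. One application of Ramsey's theorem shows that fellow travelling geodesics share all but boundedly many vertices. It follows that a centraliser acts by shifts on the tail of a single geodesic ray, and so embeds in $\Z$.
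\end{abstract}

\maketitle

\section{Introduction}

Fix a positive integer $k$. A connected graph, finite or infinite, is \emph{$k$-geodetic} if no two of its vertices are joined by more than $k$ geodesics, and \emph{geodetic} if this holds with $k=1$. Elder, Piggott and Townsend \cite{EPT} proved two theorems about such graphs, and the purpose of this note is to give simpler proofs of both. The first concerns pairs of geodesics that often come within a fixed distance of each other (see Definition~\ref{def:ladder}).

\begin{theoremx}[{\cite[Theorem A]{EPT}}]\label{thm:A}
For all positive integers $m$ and $k$ there is a constant $N(m,k)$ such that every ladder-like structure of width $m$, in every $k$-geodetic graph, has height less than $N(m,k)$.
\end{theoremx}

A group is \emph{$k$-geodetic} if its Cayley graph with respect to some finite inverse-closed generating set is $k$-geodetic. The main result of \cite{EPT} restricts the hyperbolic groups with this property.

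\begin{theoremx}[{\cite[Theorem B]{EPT}}]\label{thm:B}
Let $G$ be a hyperbolic group that is $k$-geodetic for some $k\geq1$. Then $G$ is virtually-free, and $C_G(g)$ is infinite cyclic for every $g\in G$ of infinite order.
\end{theoremx}

For $k=1$, virtual freeness is due to Papasoglu \cite{Papasoglu}, and the statement about centralisers follows from work of Madlener and Otto \cite{MadlenerOtto} on rewriting systems. Shapiro \cite{Shapiro} classified the virtually infinite cyclic $k$-geodetic groups, and asked whether every geodetic group is a free product of finite groups and a free group. Carvalho \cite{Carvalho} recently found an infinite $2$-geodetic Cayley graph that is not geodetic, in a virtually-free group that is not such a free product. The preprint \cite{EGPST} announces that hyperbolicity can be dropped when $k=1$, although \cite{Carvalho} lists this as open; nothing below depends on it.

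The proof of Theorem~\ref{thm:A} in \cite{EPT} shortens paths repeatedly, on larger and larger scales. We keep its idea of counting paths that cross from one side of a ladder to the other, but use Ramsey's theorem to find $k+1$ geodesics in one step. The resulting statement, Proposition~\ref{prop:overlap}, has no disjointness hypothesis, which makes it easy to apply. We deduce virtual freeness from it through the criterion of Gilman, Hermiller, Holt and Rees \cite{GHHR}, as is done in \cite{EPT}.

The main saving is in the treatment of centralisers. The argument in \cite{EPT} bounds non-degenerate bigons and triangles, proves that the geodesic words for the powers of $g$ form a regular language, and then applies the pumping lemma and the Lyndon--Sch\"utzenberger theorem. These steps serve to produce and analyse a periodic geodesic. We observe that periodicity is unnecessary: \emph{any} limit of geodesics from $1$ to $g^n$ is a ray whose tail is shifted along itself by $C_G(g)$, and the amount of the shift is an injective homomorphism to $\Z$.

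This homomorphism is a form of the familiar Busemann character. The merging of rays on which it rests appears for periodic rays in the proof of \cite[Lemma 5.2]{EPT}, and for $k=1$ in \cite[Lemma 7.1]{EGPST}, where it is used to make a two-ended subgroup act on a geodesic line. We use no result from either paper. Apart from the theorems of Ramsey and K\H{o}nig, the only result we quote is Theorem~\ref{thm:GHHR}.

\section{Preliminaries}

Graphs are simple and connected, and $d$ denotes the path metric. For integers $a\leq b$ we write $[a,b]=\{a,\dots,b\}$. A \emph{path} is a map from $[0,n]$ or $\N=\{0,1,2,\dots\}$ to the vertex set that takes consecutive integers, called \emph{times}, to adjacent vertices. A path $\alpha$ is a \emph{geodesic} if $d(\alpha(s),\alpha(t))=|s-t|$ for all $s$ and $t$. A geodesic with domain $\N$ is a \emph{ray}. When two paths are compared at a time $t$, it is understood that both are defined at $t$.

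\begin{definition}[{\cite[Definition 3.2]{EPT}}]\label{def:ladder}
Let $m\geq1$, and let $\alpha,\beta$ be geodesics of the same length with $\alpha(s)\neq\beta(t)$ whenever $s\neq t$. They form a \emph{ladder-like structure} of \emph{width} $m$, whose \emph{height} is the number of times $t$ with $d(\alpha(t),\beta(t))=m$.
\end{definition}

Let $S\subseteq G\setminus\{1\}$ be a finite inverse-closed generating set of a group $G$. The Cayley graph $\Cay(G,S)$ has vertex set $G$, with $x$ adjacent to $xs$ for each $s\in S$. It is locally finite, and $G$ acts on it by left multiplication, freely on the vertices. We put $|h|=d(1,h)$, so that $d(x,xh)=|h|$ for all $x\in G$. A word over $S$ is \emph{geodesic} if it labels a geodesic.

Regard each edge as a unit interval. A graph is \emph{$\delta$-hyperbolic} if each side of every geodesic triangle lies within distance $\delta$ of the union of the other two. If $G$ is a hyperbolic group, then each $\Cay(G,S)$ is $\delta$-hyperbolic for some positive integer $\delta$; see \cite[Chapter III.H]{BH}. Hyperbolicity enters our arguments only through the following standard fellow traveller property.

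\begin{lemma}\label{lem:ft}
Let $\alpha,\beta$ be finite geodesics in a $\delta$-hyperbolic graph. If their initial vertices are at distance at most $r$, and so are their terminal vertices, then $d(\alpha(t),\beta(t))\leq4\delta+3r$ at all times $t$.
\end{lemma}

\begin{proof}
Complete $\alpha$ and $\beta$ to a geodesic quadrilateral whose other two sides have length at most $r$. Cutting along a diagonal shows that $\beta(t)$ is within $2\delta$ of a side other than $\beta$, and hence within $2\delta+r$ of some vertex $\alpha(s)$. Comparing distances from the initial vertices gives $|s-t|\leq2\delta+2r$. Now add the two bounds.
\end{proof}

\section{Ladder-like structures have bounded height}

Both theorems will follow from the next proposition, in which the geodesics may be finite or infinite and the graph need not be locally finite.

\begin{proposition}\label{prop:overlap}
For all positive integers $m$ and $k$ there is a constant $N(m,k)$ with the following property. If $\alpha$ and $\beta$ are geodesics in a $k$-geodetic graph, then there are fewer than $N(m,k)$ times $t$ such that
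\[
d(\alpha(t),\beta(t))\leq m\quad\text{and}\quad\beta(t)\text{ does not lie on }\alpha.
\]
\end{proposition}

\begin{proof}
By Ramsey's theorem there is an $R$ such that, whenever the pairs from a set of size $R$ are coloured with $2m+1$ colours, some subset of size $2k+2$ has all its pairs the same colour. Put $N(m,k)=mR$, and suppose that there are $mR$ times as in the statement. Keeping every $m$-th one gives a set $T$ of $R$ such times, any two of which differ by at least $m$.

Colour each pair $s<t$ in $T$ by the integer
\[
e(s,t)=d(\alpha(s),\beta(t))-(t-s).
\]
Since $d(\beta(s),\beta(t))=t-s$ and $d(\alpha(s),\beta(s))\leq m$, this colour lies in $[-m,m]$. Hence $T$ contains times $s_0<t_0<s_1<t_1<\dots<s_k<t_k$ all of whose pairs have the same colour $c$.

For $i\in[0,k]$, let $P_i$ be the path that follows $\alpha$ from $\alpha(s_0)$ to $\alpha(s_i)$, takes a geodesic to $\beta(t_i)$, and then follows $\beta$ to $\beta(t_k)$; see Fig.~\ref{fig:paths}. Its length is
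\[
(s_i-s_0)+(t_i-s_i+c)+(t_k-t_i)=t_k-s_0+c=d(\alpha(s_0),\beta(t_k)),
\]
so $P_i$ is a geodesic. Let $i<j$. After $t_i+c-s_0$ steps, $P_i$ is at $\beta(t_i)$, which is not on $\alpha$. After the same number of steps $P_j$ is still on $\alpha$, because $t_i+c\leq t_i+m\leq s_j$. Thus $P_0,\dots,P_k$ are $k+1$ distinct geodesics with the same endpoints, a contradiction.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (0,1.3)--(10,1.3);
\draw (0,0)--(10,0);
\draw (0,1.3)--(2,0);
\draw (8,1.3)--(10,0);
\draw[line width=1.6pt] (0,1.3)--(4,1.3)--(6,0)--(10,0);
\foreach \i/\x in {0/0,1/4,2/8}{
  \fill (\x,1.3) circle (2pt) node[above] {$\alpha(s_{\i})$};
  \fill (\x+2,0) circle (2pt) node[below] {$\beta(t_{\i})$};
}
\end{tikzpicture}
\caption{\small The three crossings when $k=2$, with $P_1$ in bold.}
\label{fig:paths}
\end{figure}

In a ladder-like structure of width $m$, if $d(\alpha(t),\beta(t))=m$ then $\beta(t)$ is neither $\alpha(t)$ nor any other vertex of $\alpha$. So Proposition~\ref{prop:overlap} proves Theorem~\ref{thm:A}.

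\begin{corollary}\label{cor:rays}
Let $\alpha$ and $\beta$ be rays in a $k$-geodetic graph such that $d(\alpha(t),\beta(t))$ is bounded. Then there is a unique $\tau\in\Z$ with $\beta(t)=\alpha(t+\tau)$ for all large $t$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:overlap}, for all large $t$ we have $\beta(t)=\alpha(f(t))$ for some $f(t)\in\N$. Both paths are geodesics, so $f$ preserves distances and has the form $f(t)=\tau\pm t$. The sign is positive because $f\geq0$, and $\tau$ is unique because $\alpha$ is injective.
\end{proof}

\begin{remark}
Although we do not need it, an induction in place of Ramsey's theorem gives $N(m,k)=m(k+1)^{2m+1}$, improving the bound $mk\prod_{i=2}^{2m+1}(ik+1)$ of \cite[Proposition 3.3]{EPT}. Define $e(s,t)$ as above for $s\leq t$ in $T$. We claim that $e(s,t)\leq m-p$ whenever $s$ and $t$ are the first and last of $(k+1)^p$ consecutive elements of $T$. This is clear for $p=0$. Given $(k+1)^{p+1}$ consecutive elements, split them into $k+1$ consecutive blocks of equal size, with ends $s_i\leq t_i$. The paths $P_i$ are distinct as before, and by induction have length at most $t_k-s_0+m-p$. They cannot all be geodesics, so $e(s_0,t_k)<m-p$, proving the claim. Since $e\geq-m$, we get $|T|<(k+1)^{2m+1}$.
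\end{remark}

\section{Hyperbolicity forces virtual freeness}

As in \cite{EPT}, we recognise virtually-free groups by their geodesic words.

\begin{theorem}[Gilman, Hermiller, Holt and Rees \cite{GHHR}]\label{thm:GHHR}
A finitely generated group is virtually-free if and only if, for some finite inverse-closed generating set $S$ and some $L>0$, every non-geodesic word over $S$ has a non-geodesic factor of length at most $L$.
\end{theorem}

\begin{proposition}\label{prop:vf}
If $\Cay(G,S)$ is $\delta$-hyperbolic and $k$-geodetic, then $G$ is virtually-free.
\end{proposition}

\begin{proof}
Given a non-geodesic word, take a shortest non-geodesic factor. It labels a path $p$ of some length $n\geq2$ that is not a geodesic, but all of whose proper subpaths are. Let $\beta$ be the restriction of $p$ to $[0,n-1]$, and let $\alpha$ be a geodesic from $p(0)$ to $p(n)$. The length of $\alpha$ is less than $n$, and it is at least $n-2$ because $\beta$ is a geodesic.

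Let $1\leq t\leq n-2$. The vertex $\beta(t)=p(t)$ does not lie on $\alpha$, since otherwise $\alpha$ would have length $d(p(0),p(t))+d(p(t),p(n))=n$. On the other hand, $d(\alpha(t),\beta(t))\leq4\delta+3$ by Lemma~\ref{lem:ft}. Proposition~\ref{prop:overlap} now gives $n-2<N(4\delta+3,k)$, so Theorem~\ref{thm:GHHR} applies with $L=N(4\delta+3,k)+1$.
\end{proof}

\section{Infinite order elements have cyclic centralisers}

It remains to find a ray that each element of the centraliser moves a bounded distance.

\begin{proposition}\label{prop:centraliser}
If $\Cay(G,S)$ is $\delta$-hyperbolic and $k$-geodetic, and $g\in G$ has infinite order, then $C_G(g)$ is infinite cyclic.
\end{proposition}

\begin{proof}
For each $n\geq1$ choose a geodesic $\gamma_n$ from $1$ to $g^n$. These geodesics are distinct and the graph is locally finite. By K\H{o}nig's lemma there is therefore a ray $\alpha$, each initial segment of which is an initial segment of some $\gamma_n$.

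Let $h\in C_G(g)$. The geodesic $h\gamma_n$ runs from $h$ to $hg^n=g^nh$, so its endpoints are at distance $|h|$ from the corresponding endpoints of $\gamma_n$. Lemma~\ref{lem:ft} gives $d(\gamma_n(t),h\gamma_n(t))\leq4\delta+3|h|$ for all $n$ and $t$, and so $d(\alpha(t),h\alpha(t))\leq4\delta+3|h|$ for all $t$. By Corollary~\ref{cor:rays} there is a unique $\tau(h)\in\Z$ such that
\[
h\alpha(t)=\alpha(t+\tau(h))\quad\text{for all large }t.
\]

For $h,h'\in C_G(g)$ and large $t$ we have $hh'\alpha(t)=\alpha(t+\tau(h')+\tau(h))$, so $\tau\colon C_G(g)\to\Z$ is a homomorphism. If $\tau(h)=0$, then $h$ fixes a vertex and so $h=1$. Thus $C_G(g)$ embeds in $\Z$, and it is non-trivial because it contains $g$.
\end{proof}

Theorem~\ref{thm:B} is the conjunction of Propositions~\ref{prop:vf} and~\ref{prop:centraliser}.

\end{document}
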